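# Reverse Triangle Inequalities in Several Complex Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lower bounds for the supremum norm of a product of polynomials on a compact set in $\mathbb C^d$, and the corresponding inequalities for plurisubharmonic potentials. The main theorem describes all compact sets that admit an inequality of Kneser's type: they are the Hölder regular subsets of irreducible algebraic varieties.

The weaker inequality of Gelfond and Mahler is equivalent to positive capacity in the plane. We show that for $d\ge2$ it holds on certain pluripolar sets that lie on no algebraic hypersurface. We also give a variational formula for its best constant on every compact set, evaluate this constant for the ball, and prove that for the polydisk it is asymptotic to $\sqrt{e^\gamma d}$.

## 1. Norms of products and suprema of potentials

Let $E\subset\mathbb C^d$ be compact. Write $\|P\|_E=\max_E|P|$, and let $\mathcal P_n$ be the polynomials of total degree at most $n$. The norm of a product never exceeds the product of the norms. For the opposite direction, let $M_E\in[1,\infty]$ be the least constant such that
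$$
\prod_{j=1}^m\|P_j\|_E\le M_E^{\,n}\Big\|\prod_{j=1}^mP_j\Big\|_E,\qquad n=\sum_{j=1}^m\deg P_j, \tag{1.1}
$$
for any number of polynomials. Put $C_E=\log M_E$.

In several variables the role of logarithmic potentials is played by the Lelong class $\mathcal L$ of plurisubharmonic functions $u\le\log(1+|z|)+O(1)$. It contains $n^{-1}\log|P|$ for $P\in\mathcal P_n$, and the counterpart of (1.1) is the reverse triangle inequality
$$
\sum_{j=1}^m\alpha_j\sup_Eu_j\le C+\sup_E\sum_{j=1}^m\alpha_ju_j,\qquad u_j\in\mathcal L,\quad \alpha_j>0,\quad \sum_{j=1}^m\alpha_j=1. \tag{1.2}
$$

The subject began with two factors. For $1\le\ell<n$, let $K_{\ell,n}(E)\le\infty$ be the least constant in
$$
\|Q\|_E\|P\|_E\le K_{\ell,n}(E)\,\|QP\|_E,\qquad Q\in\mathcal P_\ell,\quad P\in\mathcal P_{n-\ell}.
$$
Kneser [Kn] proved that
$$
K_{\ell,n}([-1,1])=\prod_{j=1}^{\ell}\cot^2\frac{(2j-1)\pi}{4n}\le\Big(\frac{2n}{\ell}\Big)^{2\ell}. \tag{1.3}
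$$
Thus a factor of small degree costs much less than the exponential in (1.1). Products of many factors were treated by Gelfond [Ge], Mahler [Ma] and Boyd [By] on the disk, and by Borwein [Bo] on the segment. For general plane sets, the following result is due to Pritsker for polynomials, and to Pritsker and Saff for potentials.

**Theorem 1.1** ([Pr], [PS]). *Let $E\subset\mathbb C$ have positive capacity and equilibrium measure $\mu_E$. The best constants in (1.1) and (1.2) are given by*
$$
C_E=\int\log\max_{t\in E}|z-t|\,d\mu_E(z)-\log\operatorname{cap}(E).
$$

The proof splits a polynomial into linear factors, which is impossible for $d\ge2$. What survives is Mahler's method. If a probability measure $\mu$ on $E$ satisfies
$$
\log\|P\|_E\le C\deg P+\int\log|P|\,d\mu\quad\text{for all }P, \tag{1.4}
$$
then $C_E\le C$, since the integral is additive. For the closed unit polydisk $D^d$ this gives the standard bound $M_{D^d}\le d+1$ (see [KPS]). By comparison with a polydisk, $M_E$ is finite for every nonpluripolar set.

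In the plane, positive capacity is also necessary when $E$ has more than one point. Indeed, (1.1) applied to the linear factors of Chebyshev polynomials gives $M_E\ge\operatorname{diam}(E)/(2\operatorname{cap}(E))$. One might expect the same for $d\ge 2$, apart from subsets of algebraic varieties. This expectation is false.

**Theorem 1.2.** *For every $d\ge2$ there is a compact pluripolar set $E\subset\mathbb C^d$, contained in no algebraic hypersurface, such that $M_E<\infty$.*

Kneser's inequality, on the other hand, does detect the potential theory of $E$ in every dimension. This is the subject of Section 2. Section 3 deals with the value of $M_E$, and all proofs are in Section 4.

## 2. Main results

Let $E\subset\mathbb C^d$ be an infinite compact set. Let $X$ be the smallest algebraic set containing $E$, and put $k=\dim X\ge1$. The Green function of $E$ is
$$
V_E(z)=\sup\{n^{-1}\log|P(z)|:\ P\in\mathcal P_n,\ \|P\|_E\le1,\ n\ge1\}.
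$$
By theorems of Siciak and Zaharjuta, $u\le\sup_Eu+V_E$ for $u\in\mathcal L$, and $E$ is pluripolar exactly when $V_E$ is not locally bounded in $\mathbb C^d$ [Kl, Ch. 5].

We call $E$ *Hölder regular in $X$* if there are $\beta>0$ and uniformly bounded compact sets $F_\delta\subset X$ such that, for all small $\delta>0$,
$$
V_{F_\delta}\le\delta^\beta\ \text{ on }E,\qquad V_E\le\delta^\beta\ \text{ on }\{z\in X:\operatorname{dist}(z,F_\delta)\le\delta\}. \tag{2.1}
$$
With $F_\delta=E$, this is the usual Hölder continuity property of $V_E|_X$ at $E$. Other choices are needed only when $E$ contains singular points of $X$.

The cost of a factor of degree $\ell$ is measured by the nondecreasing sequence
$$
s(\ell)=\limsup_{n\to\infty}\frac{\log K_{\ell,n}(E)}{\log n}\in[0,\infty].
$$

**Theorem 2.1.** *For every infinite compact set $E\subset\mathbb C^d$, the following are equivalent.*

(a) *There is $r$ such that $K_{\ell,n}(E)\le(2n/\ell)^{r\ell}$ for all $1\le\ell<n$.*

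(b) *There is $r$ such that (1.2) holds for all $m\ge2$ with $C=r\alpha\log(2/\alpha)$, where $\alpha=1-\alpha_1$.*

(c) *All $s(\ell)$ are finite, and $\liminf_{\ell\to\infty}s(\ell)^{k-1}/\ell^k=0$.*

(d) *$X$ is irreducible, and $E$ is Hölder regular in $X$.*

*If these conditions hold and $E$ contains no singular point of $X$, then one can take $F_\delta=E$ in (2.1).*

For $k\ge2$ the theorem contains a gap: either $s(\ell)=O(\ell)$, or $s(\ell)\ge c\,\ell^{k/(k-1)}$ for all large $\ell$. The case $X=\mathbb C^d$ reads as follows.

**Corollary 2.2.** *If $E$ lies on no algebraic hypersurface, then Kneser's inequality (a) holds if and only if $V_E(z)\le A\operatorname{dist}(z,E)^\beta$ for some $A,\beta>0$.*

Kneser's inequality also forces algebraicity.

**Corollary 2.3.** *If (a) holds, then $V_E$ is locally bounded on $X$. If, in addition, $E$ lies in a $j$-dimensional analytic subset of some open set, then $E$ lies in an irreducible algebraic variety of dimension at most $j$.*

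For $d=1$, Białas-Cież [Bi] showed that division by linear factors at polynomial cost is equivalent to Markov's inequality $\|\nabla P\|_E\le An^r\|P\|_E$. The link is the quotient $(P(z)-P(a))/(z-a)$. Białas-Cież and Pierzchała [BP] recently proved that Markov's inequality in $\mathbb C^d$ is equivalent to Hölder continuity of $V_E$. Together, these results give (c)$\Rightarrow$(d) in the plane. For division inequalities on certain hypersurfaces, see [BCK]. Earlier criteria for algebraicity, in terms of $V_E$ and of tangential derivatives, are due to Sadullaev [Sa] and to Bos, Levenberg, Milman and Taylor [BLMT].

For $k\ge2$ there is no difference quotient, and division by linear factors is not enough. We instead approximate each local branch of a hypersurface of high degree by a hypersurface of one fixed degree, in the manner of Bombieri and Pila [BoP]. Division by the resulting auxiliary polynomials moves the peak points of a given polynomial away from the hypersurface.

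**Examples**

**1.** Let $E=\{(t,e^t):|t|\le1\}$, so that $k=2$. Then $s(\ell)\asymp\ell^2$ as $\ell\to\infty$. Every fixed factor has polynomial cost, yet (a) fails. Hence the gap above is sharp for $k=2$.

**2.** Let $E=\{(t^2-1,t^3-t):0\le t\le1\}$. Condition (a) follows from (1.3). Here $X$ is a nodal cubic, and $V_E$ does not tend to zero along the second branch through the node. So the choice $F_\delta=E$ is not always possible.

## 3. Best constants and Mahler measures

Our first statement says that Mahler's method loses nothing, provided that the measure is chosen well.

**Theorem 3.1.** *For every compact set $E\subset\mathbb C^d$,*
$$
C_E=\min_\mu\,\sup_P\ \frac1{\deg P}\Big(\log\|P\|_E-\int\log|P|\,d\mu\Big),
$$
*where $\mu$ runs over probability measures on $E$, and $P$ over nonconstant polynomials with $\|P\|_E>0$. This is also the best constant in (1.2).*

For the polydisk, the original setting of Gelfond and Mahler, Haar measure on the torus is optimal. Write $\mathcal M(P)$ for the Mahler measure, that is, the geometric mean of $|P|$ on the torus.

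**Theorem 3.2.** *The number $M_{D^d}$ is the least $M$ such that $\|P\|_{D^d}\le M^{\deg P}\mathcal M(P)$ for all polynomials in $d$ variables. Moreover,*
$$
M_{D^d}=(1+o(1))\sqrt{e^\gamma d}\qquad\text{as }d\to\infty,
$$
*where $\gamma$ is Euler's constant.*

The lower bound comes from $1+z_1+\dots+z_d$, whose Mahler measure was studied by Smyth [Sm]. For products of linear forms, the order $\sqrt d$ was found up to a factor $d^{o(1)}$ in [CPR]. The upper bound here covers factors of all degrees. We do not determine $M_{D^d}$ for a fixed $d\ge2$. For the ball the answer is exact.

**Corollary 3.3.** *Let $B^d$ be the closed unit ball of $\mathbb C^d$, $d\ge2$, and let $a\in(0,1)$ solve $(1+a)(1-a^2)^{d-1}=1$. Then*
$$
C_{B^d}=\log\Big(1+\frac1a\Big)-\int_a^1(1-t^2)^{d-1}\,\frac{dt}t .
$$
*In particular, $M_{B^2}=\phi\,e^{1/(2\phi)}\approx2.204$, where $\phi$ is the golden ratio.*

## 4. Proofs

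The letters $C,c$ denote positive constants that may change from line to line. They never depend on the variable degrees, polynomials or points. The same applies to the threshold in "for large $n$".

### Proof of Theorem 1.2

Let $d=2$, with coordinates $(x,y)$. We use a tower of double covers, as in Wermer's construction [We], and place the branch points so that Harnack's inequality holds uniformly.

For $j\ge0$ put
$$
N_j=2^{j+1},\qquad r_j=1+\frac1{j+2},\qquad \omega_j=\frac1{(2j+6)^2},\qquad h_j(x)=x^{N_j}-r_j^{N_j}.
$$
The annuli $A_j=\{||x|-r_j|<\omega_j\}$ are disjoint and lie in $1<|x|<2$. With small $\varepsilon_j>0$ to be chosen, define
$$
Q_0=y,\qquad Q_{j+1}=Q_j^2-\varepsilon_j^2h_j(x),\qquad E_j=\{Q_j=0,\ |x|\le2\}.
$$
The polynomial $Q_j$ has total degree $2^j$ and is monic of that degree in $y$. Let $Z_j$ be the part of $E_j$ above $|x|<2$.

For a finite branched cover $Z$ of this disk, let $H(Z)$ be the supremum of $g(p)/g(q)$ over positive harmonic functions $g$ on $Z$ and points $p,q$ above $|x|\le1$. It is finite exactly when $Z$ is connected. We maintain three properties by induction:

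- $dQ_j\ne0$ on $E_j$;
- the critical values of $x$ on $E_j$ lie in $A_0\cup\dots\cup A_{j-1}$;
- $H(Z_j)<\infty$.

*The inductive step.* Consider the curves
$$
W^\varepsilon=\{(x,y,v):\ Q_j=\varepsilon v,\ v^2=h_j(x),\ |x|<2\}.
$$
Eliminating $v$ identifies $W^{\varepsilon_j}$ with $Z_{j+1}$. The zeros of $h_j$ are simple and are not critical values of $x$ on $Z_j$. Hence the two equations of $W^0$ have independent differentials above $|x|\le2$, and $W^0$ is a connected branched double cover of $Z_j$. By compactness, the first two properties pass to $j+1$ when $\varepsilon_j$ is small.

Let $g>0$ be harmonic on $W^0$, and let $\iota$ change the sign of $v$. Then $g_+=(g+g\circ\iota)/2$ is harmonic on $Z_j$, while $g_-=|g-g\circ\iota|/2\le g_+$ is subharmonic there.

Take a zero $a$ of $h_j$ and a sheet of $Z_j$ above $|x-a|<\omega_j$. The zeros of $h_j$ are symmetric about the line through $0$ and $a$. So each circle centered at $a$ in this disk either meets a zero or encloses an odd number of zeros. In the second case $g-g\circ\iota$ changes sign when continued around the circle. In both cases $g_-$ vanishes somewhere on the circle.

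The Beurling–Nevanlinna theorem [Ra, §4.5] implies that a subharmonic function $0\le w\le1$ in the unit disk, with a zero on every circle about $0$, satisfies $w(z)\le\frac4\pi\sqrt{|z|}$. We apply it on $|x-a|<\omega_j/2$, where $g_+(a)/3\le g_+\le3g_+(a)$. Every point of $|x|=r_j$ is within $5/N_j$ of a zero of $h_j$. For large $j$ we obtain
$$
g_-\le\eta_jg_+,\qquad \eta_j=C(N_j\omega_j)^{-1/2},
$$
above $|x|=r_j$. By the maximum principle, the same holds above $|x|\le r_j$. Therefore
$$
H(W^0)\le\frac{1+\eta_j}{1-\eta_j}\,H(Z_j).
$$

Next, $\limsup_{\varepsilon\to0}H(W^\varepsilon)\le H(W^0)$. Indeed, the implicit function theorem provides holomorphic charts on $W^\varepsilon$ that converge to charts on $W^0$. Take positive harmonic functions on $W^\varepsilon$, each equal to $1$ at some point above $|x|\le1$. By Harnack's theorem, a subsequence converges in these charts to a positive harmonic function on the connected surface $W^0$. This gives the claim.

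We may thus require $H(Z_{j+1})\le H(W^0)+2^{-j}$. Since $\sum\eta_j<\infty$, it follows that $H:=\sup_jH(Z_j)<\infty$.

*A uniform bound for $M_{E_j}$.* Let $P\in\mathcal P_n$, $\|P\|_{E_j}=1$, and $u=n^{-1}\log|P|$. The maximum of $u$ over the fiber of $\{Q_j=0\}$ above $x$ belongs to the Lelong class of $\mathbb C$. Hence $u(p)\ge-\log2$ at some point $p$ above $|x|\le1$.

Let $-g\le0$ be the Poisson integral of $u$ on $Z_j$. Then $g(p)\le\log2$, so $g(p_0)\le H\log2$ at a fixed point $p_0$ above $0$. This is (1.4) for the harmonic measure of $p_0$. Thus $M_{E_j}\le2^H$.

*The limit set.* Once $Q_j$ is known, choose $0<\theta_j\le\theta_{j-1}/2$ so small that:

- the $2^j$ points of each fiber of $E_j$ above $|x|\le1$ are more than $4\theta_j$ apart;
- $|Q_j|\le\exp(-4^j)$ within distance $2\theta_j$ of $E_j$.

Then decrease $\varepsilon_j$ so that corresponding fibers of $E_j$ and $E_{j+1}$ are within Hausdorff distance $\theta_j$. The fibers converge uniformly to those of a compact set $E$. Inequality (1.1) passes to the limit, so $M_E\le2^H$.

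Every fiber of $E$ above $|x|\le1$ is infinite, so no nonzero polynomial vanishes on $E$. Also $\|Q_j\|_{D^2}\ge1$, which gives $\sup_{D^2}V_E\ge2^j$ for all $j$. Hence $E$ is pluripolar.

For $d>2$, multiply $E_j$ and $E$ by $D^{d-2}$. Inequality (1.4) passes to Cartesian products when it is applied in each factor in turn. ∎

### Proof of Theorem 2.1

For (b)$\Rightarrow$(a), take $u_1=(n-\ell)^{-1}\log|P|$, $u_2=\ell^{-1}\log|Q|$ and $\alpha=\ell/n$. Condition (a) gives $s(\ell)\le r\ell$, and hence (c). Under (c), a product vanishes on $E$ only if one of its factors does, so $X$ is irreducible. It remains to prove (c)$\Rightarrow$(d)$\Rightarrow$(b) for irreducible $X$.

We first fix some notation. By Noether normalization, there are linear coordinates $z=(z',z'')$, $z'\in\mathbb C^k$, such that $z\mapsto z'$ is a finite branched covering of $\mathbb C^k$ by $X$, with $|z|\le C(1+|z'|)$ on $X$. We may assume that $E$ lies in the unit ball.

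For $P\in\mathcal P_n$ let $\Phi_P(z',y)=\prod(y-P(z))$, the product being taken over a generic fiber. By the theorems of Riemann and Liouville, $\Phi_P$ is a polynomial of degree at most $Cn$. If $P\not\equiv0$ on $X$, then $\Phi_P(\cdot,0)\not\equiv0$.

Fix a linear form $\lambda$ that separates a generic fiber, and put $\Phi=\Phi_\lambda$. Choose a nonzero polynomial $\Delta(z')$, divisible by the discriminant of $\Phi$, such that:

- $X^0=X\cap\{\Delta\ne0\}$ is a smooth unbranched covering of $\mathbb C^k\cap\{\Delta\neq0\}$;
- the functions $\Delta\,\partial z_i/\partial z_j$ on $X^0$, $j\le k$, are restrictions of polynomials.

Let $x\in X^0$ and $|x|\le2$. The sheet through $x$ is defined above $|z'-x'|<c|\Delta(x)|$, and it is a graph with Lipschitz constant $C/|\Delta(x)|$. Because the discriminant divides $\Delta$, distinct points of a bounded fiber are at least $c|\Delta|$ apart. So this sheet contains every point of $X$ within $c|\Delta(x)|^2$ of $x$. For the same reason,
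$$
|\partial_y\Phi(x',\lambda(x))|\ge c|\Delta(x)|. \tag{4.1}
$$

**(c)$\Rightarrow$(d).** By (c), we can fix $\ell$ so that the numbers $s=s(\ell)+1$ and $\nu=\ell+\lceil15s\rceil$ satisfy $k!\,\nu^{k-1}\le\ell^k$. Since $\nu\ge\ell$,
$$
\nu^{j-1}\le\frac{\ell^j}{j!}<\binom{\ell+j}{j},\qquad 1\le j\le k. \tag{4.2}
$$
Call a polynomial $Q(z')$ *auxiliary* if it has degree at most $\ell$ and its largest coefficient has modulus $1$. No such polynomial vanishes identically on $E$, so $c\le\|Q\|_E\le C$. Consequently,
$$
\|P\|_E\le Cn^s\|QP\|_E\qquad(P\in\mathcal P_n,\ Q\text{ auxiliary}). \tag{4.3}
$$

*Step 1. Moving peak points away from a hypersurface.* For a polynomial $T$ with $\|T\|_E>0$, put
$$
\Pi(T)=\{x\in E:\ |T(x)|\ge\|T\|_E/2\}.
$$
There are two ways to shrink this nonempty set when $T\in\mathcal P_n$.

**(L)** *For $0<\rho<1$ there are $x_0\in\Pi(T)$ and $T_1$ of degree at most $27n\rho^{-2}$ such that $\Pi(T_1)\subset\Pi(T)\cap\{|z-x_0|\le\rho\}$.*

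Let $x_0$ maximize $|T(z)|^2(1+|z|^2)^{1/2}$ on $E$, and set
$$
T_0(z)=T(z)^2\,\frac{1+\langle z,x_0\rangle}{(1+|x_0|^2)^{1/2}}.
$$
The inequality $|1+\langle z,x_0\rangle|^2\le(1+|z|^2)(1+|x_0|^2)-|z-x_0|^2$ gives
$$
|T_0(z)|\le|T_0(x_0)|\,e^{-|z-x_0|^2/8},\qquad z\in E.
$$
Also $\|T_0\|_E\ge\|T\|_E^2$ and $|T_0|\le\sqrt2\,|T|^2$ on $E$, so $\Pi(T_0)\subset\Pi(T)$. Take $T_1=T_0^{\lceil8/\rho^2\rceil}$.

**(A)** *Let $n$ be large, and let $Q_1,\dots,Q_q$ be auxiliary, with $q\le n$. There is $T_1$ of degree at most $2n^3$ such that $\Pi(T_1)\subset\Pi(T)$ and every $|Q_i|\ge cn^{-3s}$ on $\Pi(T_1)$.*

Take $T_1=T^{n^2}Q_1\cdots Q_q$. Applying (4.3) $q$ times, we get
$$
\|T\|_E^{n^2}\le(Cn^{3s})^q\|T_1\|_E .
$$
In particular $\|T_1\|_E>0$. For $x\in\Pi(T_1)$ the right side is at most $2(Cn^{3s})^n|T(x)|^{n^2}$, so $x\in\Pi(T)$ when $n$ is large. Moreover,
$$
\tfrac12\|T_1\|_E\le|Q_i(x)|\,\|T_1/Q_i\|_E\le Cn^{3s}|Q_i(x)|\,\|T_1\|_E .
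$$
This proves (A).

**Claim.** *For $0\le j\le k$ there is an integer $a$ with the following property. Let $n$ be large, let $R\in\mathcal P_n$ with $\|R\|_E>0$, and let $G\in\mathcal P_n$ be a nonzero polynomial in $z_1,\dots,z_j$. Then there is $T\in\mathcal P_{n^a}$ such that*
$$
\Pi(T)\subset\Pi(R),\qquad \operatorname{dist}\big(\Pi(T),\{G=0\}\big)\ge n^{-a}.
$$

We use induction on $j$, the case $j=0$ being trivial. We may assume that $G$ is squarefree and depends on $z_j$. Write $w=(z_1,\dots,z_{j-1})$, and choose $t\in[0,1]$ so that
$$
G_1(w)=\operatorname{Res}_{z_j}(G,\partial_jG)\,G(w,t)\,G(w,t+1)\not\equiv0.
$$
This polynomial has degree at most $n^3$. The induction hypothesis gives a fixed integer $b\ge1$ and $T\in\mathcal P_{n^b}$ such that $\Pi(T)\subset\Pi(R)$ and $\operatorname{dist}(\Pi(T),\{G_1=0\})\ge n^{-b}$. Apply (L) with $\rho=n^{-2b}$. We obtain a point $x_0$, with first coordinates $w_0$, and a polynomial $T_1$ of degree at most $27n^{5b}$.

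In the ball $|w-w_0|<n^{-b}$, the roots of $G(w,\cdot)$ are given by at most $n$ holomorphic functions $y_i(w)$. These functions omit $t$ and $t+1$. Retain those for which $|y_i|\le2$ somewhere in $|w-w_0|\le n^{-b}/4$. By Schottky's theorem, they satisfy $|y_i|\le C$ throughout this smaller ball.

By (4.2), each retained root has an auxiliary polynomial $Q_i(w,z_j)$ for which $Q_i(w,y_i(w))$ vanishes to order at least $\nu$ at $w_0$. The Schwarz lemma gives
$$
|Q_i(w,y_i(w))|\le Cn^{-b\nu},\qquad |w-w_0|\le2\rho. \tag{4.4}
$$
Now apply (A) to $T_1$ and these $Q_i$. We obtain $T_2$ of degree at most $Cn^{15b}$, with $\Pi(T_2)\subset\Pi(T_1)$ and $|Q_i|\ge cn^{-15bs}$ on $\Pi(T_2)$.

Suppose that $x\in\Pi(T_2)$, $G(\zeta)=0$ and $|\zeta-x|<\rho$. Then $\zeta$ lies on the graph of a retained root $y_i$, and (4.4) applies to it. Since $\nu\ge15s+1$, for large $n$ we have
$$
C|x-\zeta|\ge|Q_i(x)|-|Q_i(\zeta)|\ge cn^{-15bs}.
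$$
The Claim follows.

*Step 2. Bounds near $E$ for polynomials of a given degree.* We have $|\Delta(x)|\ge c\operatorname{dist}(x,\{\Delta=0\})^{\deg\Delta}$ if $\Delta$ is nonconstant, as one sees by factoring $\Delta$ along a fixed generic direction. So the Claim, with $G=\Delta$, provides a constant $a$ such that
$$
\|P\|_E\le2\|P\|_{E_n}\quad(P\in\mathcal P_n),\qquad\text{where }E_n=\{x\in E:|\Delta(x)|\ge n^{-a}\}.
$$
Put $U_n=\{z\in X:\operatorname{dist}(z,E_n)\le n^{-b}\}$, with a new exponent $b$. We show that for each sufficiently large $b$,
$$
\tfrac12\|P\|_{U_n}\le\|P\|_E\le2\|P\|_{E_n},\qquad P\in\mathcal P_n,\ n\text{ large}. \tag{4.5}
$$

Let $\|P\|_E=1$, and let $e\in\mathbb C^k$ be a unit vector. For $x\in X^0$, let $f(t)$ be the value of $P$ above $x'+te$ on the sheet through $x$. Unless $f$ is constant, it takes each value at most $p\le Cn$ times, counting multiplicity. Indeed, $\Psi(t,f(t))=0$ for an irreducible factor $\Psi$ of $\Phi_P(x'+te,y)$, and $f-y_0$ divides the nonzero polynomial $\Psi(\cdot,y_0)$.

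If $f$ is zero-free in $|t-t_0|<\rho$, then the image of this disk under $\log f$ contains no disk of radius $\pi(p+1)$. By Bloch's theorem,
$$
|f'(t_0)|\le Cp\,\rho^{-1}|f(t_0)|. \tag{4.6}
$$

Let $\partial_e$ denote differentiation along the sheets in the direction $e$. Then $R=\Delta\partial_eP$ is the restriction of a polynomial of degree at most $n+C$. If $\|R\|_E>0$, apply the Claim to $R$ and $G=\Delta\,\Phi_P(\cdot,0)$. It gives $x\in\Pi(R)$ for which $f$ is defined and zero-free in $|t|<n^{-C}$. By (4.6) and homogeneity,
$$
\|\Delta\partial_eP\|_E\le n^C\|P\|_E,\qquad P\in\mathcal P_n. \tag{4.7}
$$

The functions $P_i=\Delta^i\partial_e^iP$ satisfy
$$
P_{i+1}=\Delta\partial_eP_i-i(\partial_e\Delta)P_i.
$$
They are therefore polynomials of degree at most $n+Ci$, and (4.7) gives $\|P_i\|_E\le n^{Ci}$ for $i\le n^3$.

Now take $x\in E_n$, and rescale $t$ by a sufficiently large fixed power of $n$. Then $f=\sum f_it^i$ is holomorphic in the unit disk, with $|f_i|\le1$ for $i\le n^3$. We may assume that $f$ is nonconstant.

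On each circle $|t|=\rho<1$ there is a point where $|f|\le p+1$. Otherwise Rouché's theorem would give $f$ as many zeros inside the circle as $f-\sum_{i\le p}f_it^i$, that is, more than $p$.

Choose $\rho\in[1/2,3/4]$ so that the circle is at distance at least $1/(8p+8)$ from the zeros of $f$. By (4.6), $|f'/f|\le Cn^2$ on it. Hence $|f|\le e^{Cn^2}$ for $|t|\le1/2$. Cauchy's estimates for the coefficients with $i>n^3$ now give
$$
|f(t)|\le\tfrac43+e^{Cn^2}2^{-n^3}\le2,\qquad |t|\le\tfrac14 .
$$
Since $e$ is arbitrary, and the sheet through $x$ contains all points of $X$ within $cn^{-2a}$ of $x$, we obtain (4.5).

*Step 3. Passing to all degrees.* For $X=\mathbb C^d$, (4.7) is Markov's inequality, and this step can be replaced by the theorem of [BP]. On a variety we use the $L^2$ approximation technique of Demailly [De1].

Let $u=n^{-1}\log|P|$, where $P\in\mathcal P_n$ and $P\not\equiv0$ on $X$. We claim that for large $m$, independently of $n$ and $P$,
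$$
\sup_{U_{m_1}}u\le\sup_{U_{m_2}}u+C\,\frac{\log m}m,\qquad m_1,m_2\in\{m,2m\}. \tag{4.8}
$$

Take $x\in U_{m_1}$ with $u(x)>-\infty$. The sheet through $x$ is defined above a ball of radius $m^{-C}$ centered at $x'$. The Ohsawa–Takegoshi theorem [OT] provides a holomorphic function $g$ on it with
$$
g(x)=e^{mu(x)/2},\qquad \int|g|^2e^{-mu}\le C.
$$
All integrals here refer to Lebesgue measure in $z'$. Let $\chi$ be a cutoff function on this sheet, equal to $1$ above the ball of half the radius, with $|\bar\partial\chi|\le m^C$.

The manifold $X^0$ is a Stein Riemann domain over $\mathbb C^k$. Hörmander's theorem [De2, Ch. VIII], with the plurisubharmonic weight $\varphi=mu+2k\log|z'-x'|$, solves $\bar\partial v=g\,\bar\partial\chi$ with
$$
\int_{X^0}|v|^2e^{-\varphi}(1+|z'|^2)^{-2}\le C\int_{X^0}|g\,\bar\partial\chi|^2e^{-\varphi}\le m^C .
$$
The singularity of $\varphi$ forces $v(x)=0$. So $h=\chi g-v$ is holomorphic on $X^0$, and
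$$
h(x)=e^{mu(x)/2},\qquad \int_{X^0}|h|^2e^{-mu}(1+|z'|)^{-2k-4}\le m^C. \tag{4.9}
$$

To obtain a polynomial, consider
$$
\Theta(z',y)=\sum_{\zeta\in X^0,\ \zeta'=z'}h(\zeta)\,\frac{\Phi(z',y)}{y-\lambda(\zeta)} .
$$
This is a polynomial in $y$. Its coefficients are holomorphic off $\{\Delta=0\}$ and square integrable against $(1+|z'|)^{-m-C}$. They therefore extend to polynomials of degree at most $m/2+C$. Thus $S(z)=\Theta(z',\lambda(z))$ belongs to $\mathcal P_m$ for large $m$, and $S=h\,\partial_y\Phi(z',\lambda(z))$ on $X^0$.

By (4.1), $|S(x)|\ge m^{-C}e^{mu(x)/2}$. For each point of $E_{m_2}$, the sheet above a ball of radius $m^{-C}$ about it lies in $U_{m_2}$. Hence (4.9) and the mean value inequality give
$$
\|S\|_{E_{m_2}}\le m^C\exp\Big(\frac m2\sup_{U_{m_2}}u\Big).
$$
Finally, $|S(x)|\le2\|S\|_E\le4\|S\|_{E_{m_2}}$ by (4.5). This proves (4.8).

Sum (4.8) along $m,2m,4m,\dots$. Once $2^im\ge n$, the suprema of $u$ over $U_{2^im}$ and over $E$ differ by at most $(\log2)/n$, by (4.5). This last error disappears when $P$ is replaced by its powers. We conclude that
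$$
\Big|\sup_{U_m}u-\sup_Eu\Big|\le C\,\frac{\log m}m . \tag{4.10}
$$

Write $U_m(b)$ to show the dependence on $b$. Given a small $\delta$, put $m=\lfloor\delta^{-1/(b+1)}\rfloor$ and $F_\delta=U_m(b+1)$. The $\delta$-neighborhood of $F_\delta$ in $X$ lies in $U_m(b)$. So (4.10), for $b$ and for $b+1$, yields (2.1) with any $\beta<1/(b+1)$. This proves (d).

Suppose now that $x_0\in E$ is a regular point of $X$. By Bertini's theorem, a generic $(d-k)$-plane through $x_0$ meets $X$ transversally, only at regular points, and not at infinity. We may then choose the coordinates, $\lambda$ and $\Delta$ so that $\Delta(x_0)\ne0$. For large $m$, the set $E_m$ contains a fixed neighborhood of $x_0$ in $E$. If all points of $E$ are regular, finitely many such neighborhoods cover $E$, and (4.10) gives (2.1) with $F_\delta=E$.

**(d)$\Rightarrow$(b).** We start with a standard observation. Let $B$ be a compact subset of a connected complex manifold. Consider a family of plurisubharmonic functions $v$ that is locally uniformly bounded above, with $\sup_Bv=0$. Such a family is bounded in $L^1_{\rm loc}$.

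In a finite system of charts, let $A(\rho)$ be the mean of $v$ over a coordinate ball of radius $\rho$ centered in $B$. This mean is convex in $\log\rho$, and it is uniformly bounded at two fixed small radii. Hence
$$
A(\rho)\ge-C\log(1/\rho)\quad\text{for small }\rho. \tag{4.11}
$$

Choose $R$ so that $X_R=\{z\in X:|z'|\le R\}$ contains $E$ and all the sets $F_\delta$. Let $\tau:Y\to X$ be a resolution of singularities. The map $\tau$ is proper and surjective, and $Y$ is connected.

Suppose that $u\in\mathcal L$ and $\sup_{X_R}u=0$. The maximum of $u$ over a generic fiber extends to a function in the Lelong class of $\mathbb C^k$. Thus $u\circ\tau\le\log^+(|z'\circ\tau|/R)$ off a proper analytic subset of $Y$, and hence on all of $Y$. So (4.11) applies to the functions $u\circ\tau$, with $B=\tau^{-1}(X_R)$.

For $x\in X_R$, push forward the normalized volume on a coordinate ball of radius $c\delta$ about a point of $\tau^{-1}(x)$. This gives a probability measure $\sigma$ on $X\cap\{|z-x|\le\delta\}$ such that
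$$
\int u\,d\sigma\ge u(x),\qquad \int u\,d\sigma\ge\sup_{X_R}u-C\log(1/\delta)\qquad(u\in\mathcal L). \tag{4.12}
$$

Now let $u=\sum\alpha_ju_j$, and put $\delta=c\,\alpha^{1/\beta}$ with a small constant $c$. By the first part of (2.1), there is $x\in F_\delta$ with $u_1(x)\ge\sup_Eu_1-\alpha$. By the second part, $u\le\sup_Eu+\alpha$ on the support of the corresponding measure $\sigma$. Use the first inequality of (4.12) for $u_1$, and the second for the other $u_j$:
$$
\sup_Eu+\alpha\ge\int u\,d\sigma\ge\sum_{j=1}^m\alpha_j\sup_Eu_j-\alpha-C\alpha\log(1/\delta).
$$
This is (b). ∎

### Proofs of Corollaries 2.2 and 2.3, and of Example 1

Corollary 2.2 is the case $X=\mathbb C^d$ of Theorem 2.1.

For a fixed $\delta$, (2.1) and (4.12) give $\sup_{X_R}u\le\sup_Eu+C$ for all $u\in\mathcal L$. As $R$ may be arbitrarily large, $V_E$ is locally bounded on $X$. The projection $E'\subset\mathbb C^k$ of $E$ satisfies $V_{E'}(z')\le V_E(z)$, so it is not pluripolar. A holomorphic image in $\mathbb C^k$ of an analytic set of dimension $j<k$ is pluripolar. This proves Corollary 2.3.

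In Example 1, Corollary 2.3 shows that (a) fails. Thus $s(\ell)\ge c\ell^2$ for large $\ell$. For the upper bound we use Tijdeman's estimate [Ti], which gives
$$
\max_{|t|\le R}|P(t,e^t)|\le e^{C_Rn^2}\|P\|_E,\qquad P\in\mathcal P_n.
$$
Normalize $\|Q\|_E=\|QP\|_E=1$, where $Q\in\mathcal P_\ell$ and $P\in\mathcal P_{n-\ell}$. By the three circles theorem, $|(QP)(t,e^t)|\le C$ for $|t|\le1+n^{-2}$. The functions $\ell^{-2}\log|Q(t,e^t)|$ satisfy (4.11). Averaging $\log|P(t,e^t)|$ over disks of radius $n^{-2}$, we get $\log\|P\|_E\le C\ell^2\log n$ for large $n$. ∎

### Proof of Theorem 3.1

In view of (1.4), we need only produce a suitable measure when $C_E<\infty$. Put
$$
f_P=\frac1{\deg P}\log\frac{|P|}{\|P\|_E}.
$$
By (1.1) with repeated factors, every rational convex combination of the $f_P$ has maximum at least $-C_E$ on $E$. Hence the convex hull of the continuous functions $\max(f_P,-t)$, $t>0$, misses the open convex set $\{g\in C(E):\max g<-C_E\}$.

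A separating functional is bounded above on the latter set, so it is positive. After normalization it is a probability measure $\mu$ with $\int\max(f_P,-t)\,d\mu\ge-C_E$. Letting $t\to\infty$ gives (1.4) with $C=C_E$.

By Siciak's approximation theorem [ST, App. B], each $u\in\mathcal L$ is a decreasing limit of finite maxima of functions $n^{-1}\log|P|$, $P\in\mathcal P_n$. The inequality $\sup_Eu\le C_E+\int u\,d\mu$ passes to such maxima and limits, and it implies (1.2). No smaller constant works, because (1.2) contains (1.1). ∎

### Proof of Theorem 3.2

An optimal measure in Theorem 3.1 remains optimal after averaging over rotations of the coordinates. The means of $\log|P|$ over tori increase with the radii, so Haar measure is optimal. This proves the first assertion.

Put $N=d+1$. For $P=1+z_1+\dots+z_d$ we have $\|P\|_{D^d}=N$. The central limit theorem, with uniform integrability of $\log^+(|P|/\sqrt N)$, gives
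$$
\log\mathcal M(P)\le\tfrac12\log N-\tfrac\gamma2+o(1).
$$
Here $-\gamma/2$ is the mean of $\log|\xi|$ for a standard complex Gaussian $\xi$. This proves the lower bound.

For the upper bound, homogenize an arbitrary $P$ of degree $n$, and put $u=n^{-1}\log|P|$ on $\mathbb C^N$. Then $u(tz)=u(z)+\log|t|$. Let $\theta$ be Haar measure on $\mathbb T^N$. We may assume that $\int u\,d\theta=0$ and that $A=\max_{D^N}u=u(1,\dots,1)$. We shall prove
$$
A\le\tfrac12\log N+\tfrac\gamma2+O(N^{-1/4}), \tag{4.13}
$$
with an absolute implied constant.

*Step 1. Concentration.* We use an averaging argument in the spirit of Ullrich [Ul]. For $t>0$ let $u_t(z)=\int u(z+t\omega)\,d\theta(\omega)$. Then $u_t\ge u$. The function $\zeta\mapsto u_t(\zeta z)$ is subharmonic and radial, so also $u_t(z)\ge u_t(0)=\log t$.

Monotonicity of the means over tori gives $\int u_t\,d\theta\le\log(1+t)$. Hence $\int\max(u,\log t)\,d\theta\le\log(1+t)$. Taking $t=e^{\pm y}$, we find
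$$
\int(u-y)^+d\theta\le e^{-y},\qquad \int(-u-y)^+d\theta\le e^{-y}\qquad(y\ge0).
$$
Taylor's formula with integral remainder now yields
$$
\int e^{\kappa u}\,d\theta\le1+\kappa^2\int_0^\infty(e^{\kappa y}+e^{-\kappa y})e^{-y}\,dy\le1+3\kappa^2,\qquad 0<\kappa\le\tfrac12. \tag{4.14}
$$

*Step 2. A random path from the diagonal to the torus.* The construction is modeled on the feedback scheme of Schalkwijk and Kailath [SK].

Put $L=\lceil N^{3/4}\rceil$ and $v_j=N+L-j$. Let $S_0$ be a centered circular complex Gaussian with $\mathbb E|S_0|^2=v_0$. Let $\omega_1,\dots,\omega_N$ be uniform on $\mathbb T$, all these variables being independent. Define recursively
$$
a_j=\frac{S_j}{v_j},\qquad b_j=a_j\mathbf 1_{\{|a_j|\le1/2\}},\qquad Z_{j+1}=\frac{b_j+\omega_{j+1}}{1+\overline{b_j}\,\omega_{j+1}},\qquad S_{j+1}=S_j-Z_{j+1}.
$$
Let $\tau$ be the first $j<N$ with $|a_j|>1/2$, and let $\tau=N$ if there is none. Write
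$$
W_j=(Z_1,\dots,Z_j,a_j,\dots,a_j)\in\mathbb C^N,\qquad Z=W_N.
$$

For $j<\tau$ we have $a_{j+1}=a_j+(a_j-Z_{j+1})/v_{j+1}$. So, given the past, $W_{j+1}$ is a holomorphic function of $\omega_{j+1}$ in the closed disk, with value $W_j$ at $0$. By plurisubharmonicity,
$$
A-\tfrac12\log v_0-\tfrac\gamma2=\mathbb E\,u(W_0)\le\mathbb E\,u(W_\tau). \tag{4.15}
$$

The martingale $a_{j\wedge\tau}$ has increments bounded by $2/v_{j+1}$, and the sum of their squares is at most $8/L$. Its initial value is Gaussian, with variance at most $1/L$. Azuma's inequality gives $\mathbb P(|a_{j\wedge\tau}|>t)\le Ce^{-cLt^2}$. In particular,
$$
p:=\mathbb P(\tau<N)\le Ce^{-cL},\qquad \mathbb E|b_j|^4\le CL^{-2}.
$$

The conditional mean of $Z_{j+1}$ is $b_j$, and $|S_j|\le|S_0|+N$. Therefore
$$
\mathbb E|S_{j+1}|^2=\Big(1-\frac2{v_j}\Big)\mathbb E|S_j|^2+1+O(N^2\sqrt p),
$$
and by induction $\mathbb E|S_j|^2=v_j+O(N^3\sqrt p)$.

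*Step 3. The endpoint is almost Haar distributed.* Let $I$ be the relative entropy of the law of $Z$ with respect to $\theta$. Write $\Gamma_v(\zeta)=(\pi v)^{-1}e^{-|\zeta|^2/v}$, and let $\wp_b$ be the Poisson kernel at $b$. With respect to the product of Lebesgue measure and $\theta$, the pair $(S_N,Z)$ has density
$$
\Gamma_{v_0}(S_0)\prod_{j<N}\wp_{b_j}(Z_{j+1}),\qquad S_0=S_N+Z_1+\dots+Z_N.
$$
Compare this with the density $\Gamma_L(S_N)$. Relative entropy decreases on passing to marginals, and the mean of $\wp_b\log\wp_b$ on $\mathbb T$ equals $-\log(1-|b|^2)$. Hence
$$
I\le\sum_{j<N}\mathbb E\log\frac1{1-|b_j|^2}-\log\frac{v_0}L+\frac{\mathbb E|S_N|^2}L-1 .
$$
We have $-\log(1-|b_j|^2)\le|S_j|^2/v_j^2+|b_j|^4$ and $\sum_{j<N}1/v_j\le\log(v_0/L)$. So Step 2 gives $I\le CN/L^2\le CN^{-1/2}$.

Put $\tilde u=\max(u,-N)$ and $\kappa=N^{-1/4}$. The variational inequality for entropy and (4.14) give
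$$
\mathbb E\,\tilde u(Z)\le\frac1\kappa\Big(I+\log\int e^{\kappa\tilde u}\,d\theta\Big)\le\frac{I+3\kappa^2+e^{-\kappa N}}\kappa=O(N^{-1/4}).
$$
On the event $\tau<N$ we have $u(W_\tau)\le A+\log^+|a_\tau|\le A+|S_0|+N$. Consequently,
$$
\mathbb E\,u(W_\tau)\le\mathbb E\,\tilde u(Z)+Np+pA+CN\sqrt p .
$$
Together with (4.15), this proves (4.13). ∎

### Proof of Corollary 3.3

As for the polydisk, averaging shows that the normalized surface measure $\sigma$ is optimal in Theorem 3.1. After a rotation, $\|P\|_{B^d}=|P(1,0,\dots,0)|$. Subharmonicity under simultaneous rotation of $z_2,\dots,z_d$ gives
$$
\int\log|P|\,d\sigma\ge\int\log|P(z_1,0,\dots,0)|\,d\sigma .
$$
Factor the polynomial on the right. We find that $C_{B^d}$ is the supremum over $a\ge0$ of
$$
\log(1+a)-\int\log\max(|z_1|,a)\,d\sigma,
$$
each value being realized by $P=z_1+a$.

This function decreases for $a\ge1$. Since $\sigma(|z_1|>t)=(1-t^2)^{d-1}$, for $0<a\le1$ it equals
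$$
\log\Big(1+\frac1a\Big)-\int_a^1(1-t^2)^{d-1}\,\frac{dt}t .
$$
Its derivative has the sign of $\log\big((1+a)(1-a^2)^{d-1}\big)$. The latter function is strictly concave, vanishes at $0$ with positive slope, and tends to $-\infty$ at $1$. Its unique zero in $(0,1)$ therefore gives the maximum. For $d=2$ this zero is $1/\phi$. ∎
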